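\documentclass{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dm}{\mathrm{d}}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\qu}{\mathrm{q}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dV}{\dot{V}}
\newcommand{\oV}{\bar{V}}
\newcommand{\dW}{\dot{W}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title{A short construction of the almost radial gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Herdegen's results on the almost
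radial gauge $A^\ar$ of the free electromagnetic field: its existence as a
gauge of Dirac's type, the fast timelike decay of $x\cdot A^\ar(x)$, and its
smearing, classical and quantum, with non-conserved fields $K$ of scattering
type. The main observation is that the asymptotic test function assigned to
$K$ is the sum of a retarded-time derivative and a light cone gradient of two
decaying functions. This one formula gives its decay, its infrared structure
and the value of $A^\ar(K)$, with no division into cases and no evaluation of
asymptotes.
\end{abstract}

\section{Introduction}

The infrared difficulties in the scattering of a classical Dirac field depend
on the gauge of the electromagnetic potential. They are absent in suitable
gauges in which $x\cdot A(x)$ decays fast inside the light cone \cite{her21}.
The radial gauge $x\cdot A(x)=0$ of Fock and Schwinger \cite{foc37,sch51} is
too singular to be quantized directly. For this reason Herdegen \cite{arg}
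introduced the \emph{almost radial gauge} $A^\ar$, a potential of Dirac's type
\cite{dir55} obtained by integration along lines through a smeared central
point. He showed that it may be tested with vector fields $K$ behaving like
currents of scattered matter, and that it is quantized in the extended algebra
of \cite{her98,her08}. The wider programme is reviewed in \cite{her24}.

The proof in \cite{arg}, the only one known to us, has two laborious parts.
One is the removal of the cutoff in the gauge function. The other is the
smearing: $K$ is split into three terms, each needing its own argument, and
the infrared condition on the result is then checked by computing asymptotes
and differentiating a logarithmic integral over the hyperboloid of velocities.

The purpose of this article is to shorten both parts. In the first, one
reflection of the integration variable makes dominated convergence applicable.
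In the second, we write $K=K'+x\kappa$ and treat $\kappa$ as a fifth
short-range component of the test function, coupled to $x\cdot A^\ar$. Then
$A^\ar(K)$ depends on $K$ only through two decaying functions $X$ and
$\varphi$, and the asymptotic test function is $\dot X+\p\varphi$. The
definitions and the statement are Herdegen's, but no result of \cite{arg} is
used in the proof.

Section \ref{pre} collects elementary tools, and Section \ref{ff} recalls the
definitions of the free field. The theorem is stated and proved in Section
\ref{main}. Section \ref{dis} compares the two proofs. The Appendix treats two
side matters of \cite{arg} on which the proof does not depend.

\section{Preliminaries}\label{pre}

We work in Minkowski space $M$ with signature $(+,-,-,-)$ and a fixed unit
future timelike vector $t$. We write $x=(x^0,\x)$, denote the Euclidean norm by
$|x|$, and put $\jb{x}=1+|x|$, and $\jb{s}=1+|s|$ for $s\in\mR$. The letter $l$
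denotes a future null vector, scaled to $l^0=1$ in all estimates. The overdot
means $\p_s$. The letter $C$ stands for varying constants. The exponent
$\vep>0$ may always be decreased, so we take $\vep\leq1$.

\subsection{Functions on the light cone}

The operators $L_{ab}=l_a\,\p/\p l^b-l_b\,\p/\p l^a$ span the directions
tangent to the cone. For a scalar $u$ and a vector $Y$ orthogonal to $l$ we put
\[
 \p_au=(l^0)^{-1}L_{0a}u\,,\qquad \p\cdot Y=L_{0a}(Y^a/l^0)\,,
 \qquad\text{so that}\qquad \p\cdot(uY)=u\,\p\cdot Y+Y\cdot\p u\,.
\]
We write $\simeq$ for equality up to a multiple of $l$. In this sense $\p u$ is
the gradient of any extension of $u$ off the cone, so it is independent of
$t$. The operator $l\cdot\p$ is the Euler operator.

For $u(l)$ homogeneous of degree $-2$, let $\int u\,\dm^2l$ be the integral
over the sphere $l^0=1$ with the solid angle measure. It is a standard fact
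that this integral is Lorentz invariant, so $\int L_{ab}u\,\dm^2l=0$ for
$u\in C^1$. In particular,
\begin{equation}\label{stokes}
 \int\p\cdot Y\,\dm^2l=0\qquad
 \text{for $Y\in C^1$ of degree $-1$, $\ l\cdot Y=0$}\,.
\end{equation}

Functions of $(s,l)$ will be homogeneous in the pair of arguments, and
$L_{ab}$, $\p$ act on them at fixed $s$. We write $u\in O_\nu$ if $u$ is $C^1$
and
\[
 |u|+|L_{ab}u|+\jb{s}|\dot u|\leq C\jb{s}^\nu\,.
\]
Clearly $s\in O_1$, $l\in O_0$ and $O_\mu O_\nu\subseteq O_{\mu+\nu}$.

\subsection{Superpositions of plane waves}

For continuous $u(s,l)$ of degree $-2$, the function
\[
 \Pc[u](x)=-\frac{1}{2\pi}\int u(x\cdot l,l)\,\dm^2l
\]
solves the wave equation in the sense of distributions. It is divergence-free
if $u$ is a vector orthogonal to $l$, and $\p_b\Pc[u]=\Pc[l_b\dot u]$ if
$\dot u$ is continuous. Formula \eqref{stokes} applied to $Y(x\cdot l,l)$ gives
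\begin{equation}\label{xP}
 x\cdot\Pc[\dot Y]=-\Pc[\p\cdot Y]\qquad
 \text{for $Y(s,l)\in C^1$ of degree $-1$, $\ l\cdot Y=0$}\,.
\end{equation}
If $|u|\leq C\jb{s}^{-1-k}$, then
\begin{equation}\label{decay}
 |\Pc[u](x)|\leq\frac{C}{|\x|}\int_{|x^0|-|\x|}^{|x^0|+|\x|}
 \frac{\dm s}{\jb{s}^{1+k}}
 \leq\frac{C}{\jb{x}}
 \begin{cases}
 \log(2+|\x|)\,,&k=0\,,\\[.5ex]
 \big(1+(|x^0|-|\x|)_+\big)^{-k}\,,&k>0\,.
 \end{cases}
\end{equation}
Indeed, for $2|\x|\leq1+|x^0|$ the integrand is at most $C\jb{x}^{-1-k}$.
Otherwise $|\x|^{-1}\leq C\jb{x}^{-1}$, and one integrates.

\subsection{Integrals over null hyperplanes}\label{radon}

The Radon transform $\Rc f(s,l)=\int f(x)\delta(s-x\cdot l)\,\dm x$ has degree
$-1$. For integrable $f$ and bounded $u$, Fubini's theorem gives
\begin{equation}\label{dual}
 \int f\,\Pc[u]\,\dm x=-\frac{1}{2\pi}\int u\,\Rc f\,\dm s\,\dm^2l\,.
\end{equation}
With the third axis along the spatial part of $l$, the hyperplane consists of
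the points $x=(s+v,x_\perp,v)$, with the measure $\dm^2x_\perp\dm v$. On it,
$\jb{x}$ is comparable with $1+|s|+|\x|$, and $x^2\geq0$ means
$|x_\perp|^2\leq s^2+2sv$. Hence, for $\gamma>0$,
\begin{equation}\label{Rest}
 \Rc\big[\jb{x}^{-3-\gamma}\big]\leq C\jb{s}^{-\gamma}\,,\qquad
 \Rc\big[\theta(x^2)\jb{x}^{-3}\big]
 \leq C\int\frac{|s|\,\dm v}{(1+|s|+|v|)^2}\leq C\,,
\end{equation}
and the integrals converge uniformly for bounded $s$.

Put $w(x)=\jb{x}^{-3-\vep}+\theta(x^2)\jb{x}^{-3}$ and
$M_{ab}=x_a\p_b-x_b\p_a$. We call $f\in C^1(M)$ \emph{regular} if $f$, $\p_af$
and $M_{ab}f$ are bounded by $Cw$. For such $f$ the transform $\Rc f$ is $C^1$,
and
\begin{equation}\label{rules}
 \Rc[\p_af]=l_a\p_s\Rc f\,,\qquad \Rc[M_{ab}f]=L_{ab}\Rc f\,.
\end{equation}
For compactly supported $f$ this is the infinitesimal form of the Poincar\'e
covariance of $\Rc$. In general, multiply $f$ by $h(\delta x)$, where
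$h\in C_0^\infty$ equals $1$ near the origin. By \eqref{Rest}, the transforms
of the product and of its $\p$- and $M$-derivatives converge locally uniformly
as $\delta\searrow0$, which proves the claim. If both $f$ and $xf$ are regular,
then \eqref{rules} and $M_{0a}f=\p_a(x_0f)-\p_0(x_af)$ give
\begin{equation}\label{moment}
 \p_a\Rc f=-\p_s\Rc[x_af]+\frac{l_a}{l^0}\,\p_s\Rc[x_0f]
 \simeq-\p_s\Rc[x_af]\,.
\end{equation}

For a Schwartz function $f$ we also need the principal value integral
\[
 \Hc f(s,l)=\int\frac{f(x)\,\dm x}{s-x\cdot l}
 =\int_0^\infty\big[\Rc f(s-\tau,l)-\Rc f(s+\tau,l)\big]\frac{\dm\tau}{\tau}\,.
\]
The second form shows that $\Hc f$ is smooth and bounded, and that
\eqref{rules} and \eqref{moment} hold with $\Hc$ in place of $\Rc$. The first
form gives
\begin{equation}\label{sH}
 s\,\Hc f=\int f\,\dm x+l\cdot\Hc[xf]\,.
\end{equation}
By iteration, $|\Hc f|\leq C\jb{s}^{-1-k}$ if the moments of $f$ of order less
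than $k$ vanish. We use this with $k=0$ for $f$ and $M_{ab}f$, and with $k=1$
for $\p_0f$, to conclude that $\Hc f\in O_{-1}$ for every Schwartz $f$.

\section{Free field}\label{ff}

Our setting is that of \cite{arg}. A classical free potential is $A=\Pc[\dV]$,
where $\dV(s,l)$ is a $C^N$ vector function of degree $-2$ such that
\begin{equation}\label{Vb}
 l\cdot\dV=0\,,\qquad
 |L_{a_1b_1}\ldots L_{a_kb_k}\dV|\leq C\jb{s}^{-1-\vep}\quad(0\leq k\leq N)\,,
\end{equation}
with $N=1$. We put
\[
 \oV(s,l)=\tfrac12\int\sgn(s-\tau)\dV(\tau,l)\,\dm\tau\,,\qquad
 \Delta V(l)=\int\dV(s,l)\,\dm s\,.
\]
Then $\oV\in O_0$, $l\cdot\oV=0$ and $\oV(\pm\infty,l)=\pm\frac12\Delta V(l)$.
Infrared singular fields, those with $\Delta V\neq0$, are admitted.

Let $\Vc$ be the space of smooth functions $V(s,l)$ of degree $-1$, taken
modulo multiples of $l$, which satisfy \eqref{Vb} for all $N$ and the
\emph{infrared condition} $\Delta V\simeq-\p\Phi$ for some $\Phi(l)$ of degree
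$0$. They are normalized by $V(+\infty,l)=0$ in the `in' case, and by
$V(-\infty,l)=0$ in the `out' case. The symplectic form is
\[
 \{V_1,V_2\}=\frac{1}{4\pi}\int\big[\dV_1\cdot V_2-V_1\cdot\dV_2\big]\,
 \dm s\,\dm^2l\,.
\]
Since $V_i=\oV_i\mp\frac12\Delta V_i$, we have $\{V_1,V_2\}=\{\oV_1,\oV_2\}$.

The extended algebra \cite{her98,her08} is the Weyl algebra over $\Vc$. Its
generators, written $\{V,V^\qu\}$, are linear in $V$ and have the commutators
$i\{V_1,V_2\}$. The Poincar\'e automorphisms $\alpha_{z,\Lambda}$ are induced by
$[T_{z,\Lambda}V](s,l)=\Lambda V(s-z\cdot l,\Lambda^{-1}l)$. A \emph{test
current} is a conserved $J$ with $\Rc J\in\Vc$, and for it one sets
$A(J)=\{\Rc J,V^\qu\}$.

\section{Almost radial gauge}\label{main}

Let $\rho$ be a real Schwartz function on $M$ with $\int\rho\,\dm x=1$. We say
that it has \emph{order} $n\geq1$ if its moments of orders $1,\ldots,n$ vanish.
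Define
\[
 r(x,z)=\tfrac12\,z\int_\mR\rho(x+uz)|u|^3\,\dm u\,,\qquad
 \zeta=\Hc\rho\,,\qquad \eta=\Hc[x\rho]\,.
\]
By Section \ref{radon},
\begin{equation}\label{ze}
 \zeta,\eta\in O_{-1}\,,\qquad \p\zeta\simeq-\dot\eta\,,\qquad
 s\zeta=1+l\cdot\eta\,,
\end{equation}
and $|\eta|\leq C\jb{s}^{-1-n}$ if $\rho$ has order $n$.

Next we describe the smearing functions. Let $g$ be a Schwartz function with
$g(0)=1$, and put $g_\delta(x)=g(\delta x)$. We call a continuous $f$ with
$|f|\leq Cw$ \emph{short-range} if
\begin{equation}\label{sr}
 \Rc f\in O_{-\vep}\,,\qquad
 |\Rc[g_\delta f]|\leq C\jb{s}^{-\vep}\quad
 \text{uniformly in $0<\delta\leq1$}\,.
\end{equation}
By \eqref{Rest} and \eqref{rules}, a $C^1$-function is regular, and short-range
for every $g$, if
\begin{equation}\label{symb}
 |\p^\alpha f|\leq C\jb{x}^{-3-\vep-|\alpha|}
\end{equation}
for $|\alpha|\leq1$. We call a vector field $K$ \emph{admissible} if
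\begin{equation}\label{adm}
 K=K'+x\kappa\,,\qquad\text{with $K'$, $\kappa$ short-range and $\kappa$,
 $x\kappa$ regular}\,.
\end{equation}

Schwartz functions are admissible. So are the fields of \emph{scattering type}
considered in \cite{arg}. These are the sums $K=x\kappa+K_2+K_3$ of
$C^1$-terms such that
\begin{itemize}
\item $\kappa$ is supported in $x^2\geq0$, satisfies \eqref{symb} for
 $|\alpha|\leq1$ with $\vep=1$, and $\kappa(\la x)=\la^{-4}\kappa(x)$ for
 $\la\geq1$, $|x^0|\geq1$;
\item $|K_2|\leq C\theta(x^2)\jb{x}^{-3}$, and $K_2$ satisfies \eqref{sr}
 (this is a hypothesis also in \cite{arg}; we verify it for the oscillating
 terms of Dirac type in Appendix \ref{osc});
\item $K_3$ satisfies \eqref{symb} for $|\alpha|\leq1$.
\end{itemize}

Whenever $W=\Rc K$ exists and is $C^1$, we put $q=l\cdot W$ and define, modulo
multiples of $l$,
\begin{equation}\label{VK}
 \dV_K\simeq\dW+\eta\,\dot q+\zeta\,\p q\,.
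\end{equation}

\begin{theorem}
Let $A=\Pc[\dV]$ be a classical free potential.

\smallskip\noindent
{\rm(a)} The kernel $r$ satisfies Dirac's condition
$\p^z\cdot r(x,z)=\delta(z)$. For every even Schwartz function $\chi$ with
$\chi(0)=1$,
\begin{equation}\label{S}
 S^\ar(x)\equiv\lim_{\delta\searrow0}\int\chi(\delta z)\,r(x,z)\cdot A(x-z)\,
 \dm z=x\cdot\Pc[\zeta\oV](x)-\Pc[\eta\cdot\oV](x)\,.
\end{equation}

\noindent
{\rm(b)} The potential $A^\ar=A-\p S^\ar$ is unchanged by the gauge
transformations $\oV\mapsto\oV+l\bar\alpha$, and
\begin{equation}\label{Aar}
 A^\ar=\Pc\big[\dV+l\,(\eta\cdot\dV+\zeta\,\p\cdot\oV)\big]\,,\qquad
 x\cdot A^\ar=\Pc\big[\eta\cdot(s\dV+l\,\p\cdot\oV)\big]\,.
\end{equation}
It satisfies the wave equation and the Lorenz condition, and
$|A^\ar|\leq C\jb{x}^{-1}\log(2+|\x|)$. If $\rho$ has order $n$, then
\begin{equation}\label{xA}
 |x\cdot A^\ar(x)|\leq C\jb{x}^{-1}\big(1+(|x^0|-|\x|)_+\big)^{-n}\,.
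\end{equation}
If $\rho$ is replaced by $\delta^{-4}\rho(\cdot/\delta)$, this holds with
$x/\delta$ on the right and $C$ independent of $\delta$.

\smallskip\noindent
{\rm(c)} For admissible $K$, the function $W$ is $C^1$. The class $\dV_K$ has a
representative satisfying \eqref{Vb} with $N=0$ and the infrared condition
\begin{equation}\label{Phi}
 \Delta V_K\simeq-\p\Phi_K\,,\qquad \Phi_K=\int(\Rc\kappa-\zeta q)\,\dm s\,.
\end{equation}
Moreover, independently of the shape of $g$,
\begin{equation}\label{lim}
 \lim_{\delta\searrow0}\int g_\delta K\cdot A^\ar\,\dm x
 =\frac{1}{2\pi}\int\oV\cdot\dV_K\,\dm s\,\dm^2l
 =-\frac{1}{2\pi}\int\dV\cdot\oV_K\,\dm s\,\dm^2l=\{\oV_K,\oV\}\,.
\end{equation}
For $K$ of scattering type one also has
$\jb{s}|\dW|+|\p q|\leq C\jb{s}^{-\vep}$, so the right-hand side of \eqref{VK}
is itself such a representative.

\smallskip\noindent
{\rm(d)} Define the quantum potential by $A^\ar(K;\rho)=\{V_K,V^\qu\}$ whenever
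$\dV_K$ has a primitive $V_K\in\Vc$. This is the case if $K'$ and $\kappa$ in
\eqref{adm} satisfy \eqref{symb} for all $\alpha$. The quantum potential equals
$A(K)$ on test currents. It vanishes on $\p F$ and $\Box G$ for Schwartz $F$,
$G$, and on conserved non-radiating currents (those with $\dW=0$ and constant
charge $q$). It is covariant:
\begin{equation}\label{cov}
 \alpha_{z,\Lambda}\big[A^\ar(K;\rho)\big]
 =A^\ar(T_{z,\Lambda}K;T_{z,\Lambda}\rho)\,,
\end{equation}
with the usual action $T_{z,\Lambda}$ on tensor fields. It commutes with $A(J)$
for every test current $J$ with $\Delta\Rc J=0$ whose support is timelike
separated from $\supp K$.
\end{theorem}

The four parts are proved in the four subsections below.

\subsection{Gauge function}\label{gf}

Let $B$ be a continuous, fast decaying vector field. The substitution $y=uz$,
$\xi=1/u$ gives
\begin{equation}\label{rB}
 \int r(x,z)\cdot B(z)\,\dm z
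 =\tfrac12\int\rho(x+y)\int_\mR\sgn(\xi)\,y\cdot B(\xi y)\,\dm\xi\,\dm y\,.
\end{equation}
The integrals converge absolutely, because $\int|y|\,|B(\xi y)|\,\dm\xi\leq C$.
For $B=\p f$ the inner integral equals $-2f(0)$, which is Dirac's condition.

Now fix $x$ and take $B(z)=\chi(\delta z)A(x-z)$. Insert $A=\Pc[\dV]$ and
substitute $\tau=\xi\,y\cdot l$. Then \eqref{rB} becomes
\begin{equation}\label{Sd}
 -\frac{1}{4\pi}\int\sgn(\tau)\,m(\delta\tau,l)\cdot\dV(x\cdot l-\tau,l)\,
 \dm\tau\,\dm^2l\,,
\end{equation}
where
\[
 m(\la,l)=\int\rho(x+y)\,\phi_\la(e)\,\dm y\,,\qquad
 e=\frac{y}{y\cdot l}\,,\qquad \phi_\la(e)=\chi(\la e)\,e\,.
\]
For $\la=0$ we take the principal value, so that
$m(0,l)=x\,\zeta(x\cdot l,l)-\eta(x\cdot l,l)$. If $m$ is bounded and
continuous in $\la$, then \eqref{Sd} tends by dominated convergence to
$-\frac{1}{2\pi}\int m(0,l)\cdot\oV(x\cdot l,l)\,\dm^2l$, which is \eqref{S}.

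To verify these two properties, let $l^0=1$ and consider the reflection
$y'=y-2(y\cdot l)t$. It preserves volume, reverses the sign of $y\cdot l$, and
sends $e$ to $2t-e$. As $\phi_\la$ is odd, symmetrization gives, also for
$\la=0$,
\[
 2m(\la,l)=\int\Big\{\big[\rho(x+y)-\rho(x+y')\big]\phi_\la(e)
 +\rho(x+y')\big[\phi_\la(e)-\phi_\la(e-2t)\big]\Big\}\,\dm y\,.
\]
The norms $|y'|$ and $|y|$ are comparable. The first bracket is therefore at
most $C|y\cdot l|\jb{y}^{-6}$ (use the mean value theorem when
$|y\cdot l|\leq1$), while $|\phi_\la(e)|\leq C|y|/|y\cdot l|$. The second
bracket is bounded, because the derivative of $\phi_\la$ at $e$ equals that of
the Schwartz function $\phi_1$ at $\la e$. Thus the integrand is at most
$C\jb{y}^{-5}$, uniformly in $\la$ and $l$, and it is continuous in $\la$. This
proves (a).

\subsection{Classical potential}

Apply \eqref{xP} to $Y(s,l)=\int_0^s(\zeta\oV)(\tau,l)\,\dm\tau$. Then
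\eqref{S} reads $S^\ar=-\Pc[\p\cdot Y+\eta\cdot\oV]$, so
\[
 -\p S^\ar=\Pc\big[l\,\big(\p\cdot(\zeta\oV)+\p_s(\eta\cdot\oV)\big)\big]
 =\Pc\big[l\,(\zeta\,\p\cdot\oV+\eta\cdot\dV)\big]\,,
\]
since $\oV\cdot(\p\zeta+\dot\eta)=0$. This is the first formula in \eqref{Aar},
and it implies the wave equation and the Lorenz condition. Contract it with
$x$ and use $x\cdot\Pc[\dV]=-\Pc[\p\cdot\oV]$ and $s\zeta-1=l\cdot\eta$ to
obtain the second formula.

The two arguments of $\Pc$ in \eqref{Aar} are bounded by $C\jb{s}^{-1}$ and
$C|\eta|$, respectively, and the rescaling of $\rho$ replaces $\eta(s,l)$ by
$\eta(s/\delta,l)$. All the estimates thus follow from \eqref{decay}.

Finally, a gauge transformation adds $\p\Pc[\bar\alpha]$ to $A$. By \eqref{S},
it adds $\Pc[(s\zeta-l\cdot\eta)\bar\alpha]=\Pc[\bar\alpha]$ to $S^\ar$. This
proves (b).

\subsection{Smearing}\label{sm}

Put $W'=\Rc K'$ and $U=\Rc\kappa$; both are in $O_{-\vep}$. As $x\kappa$ is
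regular, $W$ is $C^1$, and by \eqref{moment}
\[
 \dW\simeq\dW'-\p U\,,\qquad q=l\cdot W'+sU\in O_{1-\vep}\,.
\]
We introduce the two functions
\begin{equation}\label{Xf}
 X=W'+\eta\,q\in O_{-\vep}\,,\qquad
 \varphi=\zeta q-U=\zeta\,l\cdot W'+(l\cdot\eta)\,U\in O_{-1-\vep}\,,
\end{equation}
whose orders are read off from \eqref{ze}. Since $\dot\eta+\p\zeta\simeq0$,
definition \eqref{VK} becomes
\begin{equation}\label{key}
 \boxed{\ \dV_K\simeq\dot X+\p\varphi\ }
\end{equation}
We choose this representative. It is bounded by $C\jb{s}^{-1-\vep}$, and its
integral over $s$ is $\p\int\varphi\,\dm s$, which is \eqref{Phi}. It is
orthogonal to $l$, because \eqref{VK} and \eqref{ze} give
$l\cdot\dV_K=\zeta\,(s\p_s+l\cdot\p)q$, and $q$ has degree $0$.

Next, write $K\cdot A^\ar=K'\cdot A^\ar+\kappa\,(x\cdot A^\ar)$, multiply by
$g_\delta$, and integrate using \eqref{dual} and \eqref{Aar}. Both arguments of
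$\Pc$ are bounded by $C\jb{s}^{-1}$. The transforms $\Rc[g_\delta K']$ and
$\Rc[g_\delta\kappa]$ are bounded by $C\jb{s}^{-\vep}$ and tend pointwise to
$W'$ and $U$. By dominated convergence, the limit in \eqref{lim} exists and
equals
\begin{multline*}
 -\frac{1}{2\pi}\int\Big\{W'\cdot\big[\dV+l\,(\eta\cdot\dV+\zeta\,\p\cdot\oV)\big]
 +U\,\eta\cdot\big(s\dV+l\,\p\cdot\oV\big)\Big\}\,\dm s\,\dm^2l\\
 =-\frac{1}{2\pi}\int\big[X\cdot\dV+\varphi\,\p\cdot\oV\big]\,\dm s\,\dm^2l
 =\frac{1}{2\pi}\int\oV\cdot\big(\dot X+\p\varphi\big)\,\dm s\,\dm^2l\,.
\end{multline*}
The last step is integration by parts: $X\cdot\oV$ vanishes at $s=\pm\infty$,
and \eqref{stokes} applies to $\int\varphi\oV\,\dm s$ because
$\varphi\oV\in O_{-1-\vep}$. The remaining equalities in \eqref{lim} hold
because $\oV\cdot\oV_K$ has the same limit at $s=+\infty$ and $s=-\infty$.

Finally, let $K$ be of scattering type. Inside the light cone,
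$|x\cdot l|\geq2$ implies $|x^0|\geq1$. By the homogeneity of $\kappa$,
$\p_s\Rc[x\kappa]$ therefore vanishes for $|s|\geq2$, and by \eqref{moment} so
does $\p U$. In that region $\dW=\dW'$ and $\p q=\p(l\cdot W')$, which gives
the last claim of (c).

\subsection{Quantum field}

If $K'$ and $\kappa$ satisfy \eqref{symb} for all $\alpha$, so do their $\p$-
and $M$-derivatives. By \eqref{rules}, $W'$ and $U$ are then smooth, with all
$L$-derivatives in $O_{-\vep}$. In the same way all $L$-derivatives of $\zeta$
and $\eta$ are in $O_{-1}$. Hence the orders in \eqref{Xf} persist under
$L$-differentiation, and \eqref{key} shows that $V_K\in\Vc$.

The special values are read off from \eqref{VK}. A test current has $q=0$, so
$V_K=W$. For $K=\p F$ and $K=\Box G$, formula \eqref{rules} gives $W\simeq0$,
so $q=0$ and $V_K\simeq0$. If $\dW=0$ and $q$ is constant, all three terms in
\eqref{VK} vanish.

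Formula \eqref{VK} is manifestly Lorentz covariant. A translation of $K$ and
$\rho$ by $z$ shifts the argument $s$ to $s-z\cdot l$, and in addition replaces
$\eta$ by $\eta+z\zeta$ and $\p q$ by $\p q-z\dot q$ (modulo $l$). The two
extra terms cancel, which proves \eqref{cov}.

For $J$ as in (d), $\Rc J$ vanishes at both $s=\pm\infty$, so the commutator
equals $\frac{i}{2\pi}\int\dV_K\cdot\Rc J\,\dm s\,\dm^2l$. A null hyperplane
contains no two timelike separated points. Therefore $W$ vanishes on the open
set where $\Rc J\neq0$, and by \eqref{VK} $\dV_K\simeq0$ on that set. The
integrand is identically zero, and the theorem is proved. \qed

\section{The two proofs: comparative remarks}\label{dis}

We have kept from \cite{arg} the light cone formalism, the identities
\eqref{xP} and \eqref{ze}, the calculations of $x\cdot A^\ar$ and
$l\cdot\dV_K$, and the covariance argument. The transform $U=\Rc\kappa$ also
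occurs there, as a device for the homogeneous term alone. Averaging a radial
homotopy over its centre, as in \eqref{rB}, is familiar from the Bogovski\u{\i}
and regularized Poincar\'e operators \cite{cm10}.

The main difference is the pair \eqref{Xf} with the identity \eqref{key}. The
obstacle in \cite{arg} is that $\zeta q$ is not integrable in $s$ when $K$
carries asymptotic charge, so that $\p$ cannot be taken out of
$\int\p(\zeta q)\,\dm s$. The needed counterterm is $U$, and its gradient is
already contained in $\dW$. Once it is subtracted, the limits $W(\pm\infty,l)$,
the asymptotic charges and the integrals over the hyperboloid are no longer
needed. Neither are the separate arguments for Schwartz functions and for the
three parts of $K$. As $\Delta V_K$ fixes $\Phi_K$ up to a constant,
\eqref{Phi} replaces the logarithmic expression of \cite{arg}.

Further, the reflection in Section \ref{gf} replaces the chain of
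transformations in Appendix D of \cite{arg}. Gauge invariance needs no
extension off the cone, and no Fourier transform is used. Timelike
commutativity needs no reduction to supports in opposite cones with a common
vertex.

The theorem is also slightly stronger than the original one. The exponent in
\eqref{xA} is $n$ instead of $n-1$, and \eqref{Phi} and \eqref{lim} hold
without homogeneity of $\kappa$. As in \cite{arg}, the quantum potential is
defined by the right-hand side of \eqref{lim}; convergence of the cutoff
operators in particular representations is not claimed.

\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}
\section*{Appendix}

\subsection{Oscillating terms}\label{osc}

The example of $K_2$ given in \cite{arg} is $K_2=e^{i\mu\la}k$, where $\mu>0$
and $\la=\sqrt{x^2}$. The $C^2$-function $k$ is supported in $x^2\geq0$,
$|x^0|\geq1$, and $|\p^\alpha k|\leq C_j\la^{-3-|\alpha|}(\la/|x^0|)^j$ for
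$|\alpha|\leq2$ and all $j$. Taking $j=5+|\alpha|$ we have
\begin{equation}\label{kb}
 |\p^\alpha k|\leq C\,\theta(x^2)\,\la^2\jb{x}^{-5-|\alpha|}\,.
\end{equation}
We show that $K_2$ satisfies \eqref{sr} with $\vep=1$, for every $g$. Since
$M_{ab}\la=0$, it follows from \eqref{kb} that $K_2$ is regular, with
$M_{ab}K_2=e^{i\mu\la}M_{ab}k$.

Let $h$ be any of $k$, $g_\delta k$, $M_{ab}k$. Each satisfies \eqref{kb} for
$|\alpha|\leq1$, uniformly in $\delta\leq1$. On the hyperplane $x\cdot l=s$ we
have $l\cdot\p\la=s/\la$, so
\[
 l\cdot\p\big(\la e^{i\mu\la}h\big)
 =i\mu s\,e^{i\mu\la}h+e^{i\mu\la}\Big(\frac{s}{\la}\,h+\la\,l\cdot\p h\Big)\,.
\]
The left-hand side integrates to zero over the hyperplane, because $l$ is
tangent to it. The last term is bounded by $C\theta(x^2)\jb{x}^{-3}$. Thus
\eqref{Rest} gives $|\Rc[e^{i\mu\la}h]|\leq C\jb{s}^{-1}$. This bounds
$W_2=\Rc K_2$, $\Rc[g_\delta K_2]$ and $L_{ab}W_2$. The bound on $\dW_2$ follows
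from Euler's identity $s\dW_2=-W_2-(l\cdot\p)W_2$.

\subsection{Potentials of fast decay}

The definition of the gauge is motivated in \cite{arg} by the case of a
$C^1$-potential, not necessarily free, which decays fast together with its
derivative. For completeness we recall that argument, to which we add nothing.
No cutoff is needed in \eqref{rB}. Put there $a=x+y$, write
$x_\xi=x+\xi(x-a)$ and $F_{cb}=\p_cA_b-\p_bA_c$, and use the homotopy identity
\[
 \p^x_b\big[(x-a)\cdot A(x_\xi)\big]
 =\p_\xi\big[(1+\xi)A_b(x_\xi)\big]-(1+\xi)(x-a)^cF_{cb}(x_\xi)\,.
\]
The result is
\[
 A^\ar_b(x)=-\tfrac12\int\rho(a)\int_\mR\sgn(\xi)(1+\xi)(x-a)^cF_{cb}(x_\xi)\,
 \dm\xi\,\dm a\,.
\]
The inner integral is bounded by the locally integrable function
$C\jb{a}/|x-a|$. This justifies the differentiation, and shows that $A^\ar$ is
continuous and bounded by $C\jb{x}^{-1}$. In the contraction with $x^b$, the
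antisymmetry of $F$ allows one to replace $x^b$ by $a^b$. Hence
$x\cdot A^\ar$ obeys the same bound with an additional factor $\delta$ if
$\rho$ is supported in $|a|\leq\delta$.

\end{document}
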